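\documentclass[11pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\eps}{\epsilon}

\title{Faster and Tighter Fully Dynamic $k$-Center Clustering\\ in Doubling Metrics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study $k$-center clustering of a set of $n$ points that changes through insertions and deletions in a metric of doubling dimension $\kappa$. Goranci, Henzinger, Leniowski, Schulz and Svozil maintain a $(2+\eps)$-approximation in time $(2/\eps)^{O(\kappa)}\log\Delta\log\log\Delta$ per update, where $\Delta$ is the aspect ratio. We improve this result in two ways.

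First, we give a deterministic $(2+\eps)$-approximation with worst-case update time $2^{O(\kappa)}\log n+(2/\eps)^{O(\kappa)}$. Its update and query times depend on neither $k$ nor $\Delta$, and we show that $2^{\Omega(\kappa)}\log n$ time per operation is necessary. Second, we give a randomized algorithm with approximation ratio exactly $2$, the threshold of NP-hardness. For fixed $\kappa$, its expected update time against an oblivious adversary is $2^{O(\sqrt{\log n})}\log\Delta$.
\end{abstract}

\section{Introduction}
Clustering summarizes a large data set by a few representatives. In the \emph{$k$-center} problem the representatives are $k$ \emph{centers} in a metric space, and the cost is the largest distance from a data point to its nearest center. The static problem has simple $2$-approximations~\cite{Gon,HS}. Any smaller constant is NP-hard to achieve, already in the plane under the $\ell_1$ or $\ell_\infty$ norm~\cite{FG}.

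When points are inserted and deleted, one would like to repair the clustering instead of recomputing it. In general metrics, Chan et al.~\cite{CGS} gave a \emph{fully dynamic} $(2+\eps)$-approximation, and Bateni et al.~\cite{BEF} reduced its expected amortized update time to $O(\eps^{-1}(k+\log n)\log n\log\Delta)$. Here the \emph{aspect ratio} $\Delta$ is the largest distance divided by the smallest. In metrics of doubling dimension $\kappa$, Goranci et al.~\cite{GHLSS} removed the dependence on $k$. Their deterministic $(2+\eps)$-approximation has update time $(2/\eps)^{O(\kappa)}\log\Delta\log\log\Delta$.\footnote{The preprint of~\cite{GHLSS} states the leading factor as $2^{O(\kappa)}\eps^{-1}\ln\eps^{-1}$. However, its consecutive scales differ by a factor $2/\eps$, so a navigation list can have $(2/\eps)^{\Theta(\kappa)}$ entries. We use the bound of the conference version, as quoted in~\cite{GG,PPP}. The two agree for fixed $\eps$.} To our knowledge, this is still the best bound when both updates and queries must be independent of $k$.

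Two gaps to the static setting remain. There, a $2$-approximation can be computed in $2^{O(\kappa)}n\log n$ expected time~\cite{HM}, with no dependence on $\Delta$ and no loss of $\eps$. Our main result closes the first gap. Like earlier dynamic structures that avoid $\Delta$~\cite{CG,GR,LL}, and unlike~\cite{GHLSS}, our algorithms may evaluate distances to deleted points. This is no restriction when points are given by coordinates.

\begin{theorem}\label{thm:fast}
For every $\eps\in(0,1]$, a $(2+\eps)$-approximate $k$-center clustering in a metric of doubling dimension $\kappa$ can be maintained deterministically in worst-case time
\[2^{O(\kappa)}\log n+(2/\eps)^{O(\kappa)}\]
per insertion or deletion, where $n$ is the current number of points. Testing whether a point is a center takes $O(1)$ time, and finding its center takes $O(\log n)+2^{O(\kappa)}\log(2/\eps)$ time. The value of $k$ can be changed in $O(\log n+1/\eps)$ time.
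\end{theorem}

We always have $\log n=O(\kappa\log\Delta)$, whereas $\Delta$ cannot be bounded in terms of $n$. So for fixed $\kappa$ and $\eps$ the update bound improves by at least a factor of order $\log\log\Delta$, and by an arbitrarily large factor in general. Moreover, the cost of accuracy is now additive. Section~\ref{sec:lower} shows that every deterministic algorithm that accesses the points through distances needs $\Omega(2^\kappa\kappa^{-1}\log n)$ time per operation.

Our second result closes the second gap, at the price of randomization and slower updates.

\begin{theorem}\label{thm:two}
Suppose that $\kappa$, an upper bound $n$ on the number of points, and lower and upper bounds on the distances, with ratio $\Delta$, are known. There is a randomized fully dynamic algorithm whose solution always has cost at most $2\,\OPT$. Against an oblivious adversary, each update takes expected time $2^{2^{O(\kappa)}\sqrt{\log n}}\log\Delta$. Both types of queries take worst-case time $2^{O(\kappa)}\sqrt{\log n}$.
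\end{theorem}

For fixed $\kappa$ the update time is $n^{o(1)}\log\Delta$. We know of no earlier $2$-approximation with sublinear update and query time for general $k$, even in the plane. For the $\ell_1$ and $\ell_\infty$ norms in fixed dimension, our algorithm becomes deterministic and polylogarithmic (Corollary~\ref{cor:norms}).

\paragraph*{Related work.}
Pellizzoni et al.~\cite{PPP} and Gan and Golin~\cite{GG} obtain update times $2^{O(\kappa)}\log\Delta$ and $2^{O(\kappa)}\log\Delta\log\log\Delta$, respectively. They compute a $(2+\eps)$-approximation only on request, in time at least linear in $k$. The coresets of Har-Peled~\cite{HP} avoid $\Delta$, but their cost grows with $k$. Another line of work keeps the number of center changes constant in general metrics, with larger constant approximation factors~\cite{BCF,GS}. Logarithmic update time in doubling metrics is known for nearest neighbor search~\cite{CG}, spanners~\cite{GR} and locality-sensitive orderings~\cite{LL}. The hierarchy behind these results retains deleted points, so the sizes of its levels do not reflect the optimal cost of the current set.

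\paragraph*{Technical overview.}
Both algorithms use the threshold method of Hochbaum and Shmoys~\cite{HS}. They keep nets of many radii and look for a radius at which the net size drops to at most $k$.

The obstacle to Theorem~\ref{thm:fast} is that one deletion can affect the nets at all scales. We hand the role of the deleted point at the large scales to a nearby point in a single step. The resulting errors accumulate, and we record them as digits $0,1,2$ on the nodes of a net tree. Repairing one level locally clears a digit and sends a carry to the next level. As in the redundant counters of Clancy and Knuth~\cite{CK}, a constant number of carries per update suffices. Cole and Gottlieb~\cite{CG} postpone work in a related way for insertions, and Gottlieb and Roditty~\cite{GR} let live points stand in for deleted ones. The new feature of our tree is that every node stays close to a live point, relative to its level. Accurate nets can then be kept on top of it by local changes.

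For Theorem~\ref{thm:two} we keep an exact net for \emph{every real radius}. We process the points in $\sqrt{\log n}$ random tiers. Few points are still uncovered when a late tier is reached, an effect also used for dynamic independent sets~\cite{BDH,CZ} and $k$-center~\cite{BEF}. Within a tier we process small cells by color, as in distributed algorithms~\cite{Lin}, and each cell offers its farthest point, as in~\cite{Gon}. The main observation is that a cell then changes its decision only $n^{o(1)}$ times while the radius doubles.

\section{Preliminaries}
Let $(X,d)$ be a metric space and let $M\subseteq X$ be the current point set, initially empty. The cost of a set $C$ is $\phi(C)=\max_{x\in M}d(x,C)$, and $\OPT$ is the infimum of $\phi(C)$ over all $C\subseteq X$ with $|C|\le k$. Our algorithms choose at most $k$ centers from $M$, so the guarantees also hold when centers must be data points. If $|M|\le k$, every point is a center. An update inserts or deletes one point. A query names a point of $M$ and asks whether it is a center, or to which center it is assigned.

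Arithmetic, logarithms, rounding, and the distance between two points inserted so far have unit cost. In time bounds we assume $n,\Delta\ge2$ and $\kappa\ge1$.

\begin{definition}[Doubling dimension]
The space $(X,d)$ has doubling dimension at most $\kappa$ if, for all $r>0$, each ball of radius $r$ is contained in a union of at most $2^\kappa$ balls of radius $r/2$.
\end{definition}

A set is \emph{$r$-separated} if its pairwise distances exceed $r$. A ball of radius $r/2$ contains at most one point of such a set, which gives the following.

\begin{fact}\label{fact:pack}
For $R\ge r$, a ball of radius $R$ contains at most $(4R/r)^\kappa$ points of an $r$-separated set. If $M$ has an $r$-separated subset of size $k+1$, then $\OPT\ge r/2$.
\end{fact}

We use two known deterministic data structures with worst-case bounds.

\begin{fact}[Cole and Gottlieb~\cite{CG}]\label{fact:ann}
A set $P\subseteq X$ of at most $n$ points can be maintained under insertions, deletions and the following query in time $2^{O(\kappa)}\log n$ per operation: given $x$, return $q\in P$ with $d(x,q)\le2d(x,P)$.
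\end{fact}

\begin{fact}[Sleator and Tarjan~\cite{ST}]\label{fact:trees}
A rooted forest with $n$ vertices and $O(1)$ keys per vertex can be maintained under links, cuts, key changes and the following query in time $O(\log n)$ per operation: find the first vertex on the path from a given vertex to its root at which a given key is at least a given value.
\end{fact}

\section{Fully dynamic $k$-center clustering using net trees with carries}
This section proves Theorem~\ref{thm:fast}. Until its last paragraph, $n$ denotes the number of updates performed so far.

\subsection{Net trees with carries}
Let $\alpha=128$ and $r_i=\alpha^i$ for $i\in\mathbb Z$. A \emph{tower} of height $h\in\mathbb Z\cup\{\infty\}$ is a chain with one node on each level $i\le h$. Our tree has one tower for each $x\in M$, and $x$ is the \emph{owner} of its nodes. Exactly one tower has infinite height. The highest node of any other tower is a \emph{top}, and its parent is a node of another tower, one level higher. Every remaining node is \emph{inner}, and its parent is the next node of its own tower. Thus each node has exactly one inner child.

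A node $v$ has a \emph{digit} $c(v)\in\{0,1,2\}$, and only finitely many digits are nonzero. It also has an \emph{anchor} $a(v)\in X$, which is fixed when $v$ is created and may be a deleted point. Distances to a node are measured to its anchor. All sufficiently low nodes in the tower of $x$ have anchor $x$, and we regard the point $x$ as a descendant of these nodes.

Read the digits of $v$, its parent, its grandparent, and so on. We call $v$ \emph{safe} if the first digit different from $1$ is a $0$. The tree is \emph{valid} if it has the form above and satisfies three invariants.
\begin{enumerate}
\item[(I1)] The nodes of level $i$ are $r_i$-separated.
\item[(I2)] Let $u$ be a node of level $i$ with parent $v$. Then $d(u,v)\le 11c(u)r_i$ if $u$ is inner, and $d(u,v)\le r_{i+1}+11c(u)r_i$ if $u$ is a top.
\item[(I3)] The parent of every node with digit $2$ is safe.
\end{enumerate}
Two distinct nodes of level $i$ are \emph{neighbors} if their distance is at most $5r_i$.

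\begin{lemma}\label{lem:geom}
A valid tree has the following properties.
\begin{enumerate}
\item[(a)] A node of level $i$ is within $2r_i$ of all its descendants. It is within $r_i/4$ of its owner and of all lower nodes of its tower.
\item[(b)] Every node has $2^{O(\kappa)}$ children and neighbors.
\item[(c)] If two nodes of levels at most $i$ are within distance $r_i$, then their level-$i$ ancestors are equal or neighbors.
\end{enumerate}
\end{lemma}
\begin{proof}
We have $\sum_{j<i}r_j=r_i/127$. Summing (I2) along a downward path gives at most $r_i+23r_i/127$, and at most $22r_i/127$ if the path stays in one tower. This proves (a). Part (b) follows from (a), (I1) and Fact~\ref{fact:pack}. Part (c) follows from (a) and the triangle inequality.
\end{proof}

\paragraph*{Local repairs.}
In the first two procedures below, $v$ is a safe node of level $i$ with parent $z$.

\medskip\noindent
$\textsc{Place}(u,v)$ takes a parentless node $u$ of level $i-1$ with $d(u,v)\le11r_i$ and sets $c(u)=0$. If some node of level $i$ is within $r_i$ of $u$, then $u$ becomes a top with that node as its parent. Otherwise $u$ becomes the inner child of a new top with anchor $a(u)$, parent $z$ and digit $c(v)+1$. The procedure uses only $z$ and $c(v)$, so it may be called after $v$ has been removed.

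\medskip\noindent
$\textsc{Replace}(v,u)$ takes a node $u$ of level $i-1$ with $d(u,v)\le7r_i$. If $v$ is a top, let $W=\{v\}$. If $v$ is inner, let $W$ consist of all nodes of level $i$ within $9r_i$ of $v$. Remove the nodes of $W$, call their children \emph{orphans}, and run $\textsc{Place}(\cdot,v)$ on each orphan in turn. If $v$ was inner, place $u$ first, and make the node created for $u$ the inner child of $z$ instead of a top.

\medskip\noindent
$\textsc{Secure}(v)$ takes any node $v$ and does nothing if $v$ is safe. Otherwise the first digit different from $1$ on the upward path from $v$ is a $2$. Let $w$ be the parent of the node carrying this digit, which is safe by (I3). Call $\textsc{Replace}(w,w')$, where $w'$ is the inner child of $w$.

\paragraph*{Insertions and deletions.}
When $x$ is inserted into an empty set, it gets an infinite tower with all anchors $x$ and all digits $0$. Deleting the last point empties the tree. For any other update of a point $x$, use Fact~\ref{fact:ann} to find $q\in M\setminus\{x\}$ with $d(x,q)\le2d(x,M\setminus\{x\})$. Define $i$ by $6r_{i-1}<d(x,q)\le6r_i$. Then
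\begin{equation}\label{eq:far}
d(x,M\setminus\{x\})>3r_{i-1}.
\end{equation}
The update has two \emph{stages}.
\begin{itemize}
\item \emph{Insertion.} Let $v$ be the level-$i$ ancestor of $q$. First call $\textsc{Secure}(v)$. Then create a tower of height $i-1$ for $x$, with all anchors $x$ and all digits $0$, and call $\textsc{Place}(u_x,v)$ on its highest node $u_x$.
\item \emph{Deletion.} Let $u_x$ be the level-$(i-1)$ ancestor of $x$, and let $v$ be its parent. First call $\textsc{Secure}(v)$. Then remove the subtree of $u_x$. If $u_x$ was inner, call $\textsc{Replace}(v,u)$, where $u$ is the level-$(i-1)$ ancestor of $q$.
\end{itemize}

\begin{lemma}\label{lem:valid}
All these calls are well defined, and the tree is valid after each stage.
\end{lemma}
\begin{proof}
Consider a call $\textsc{Replace}(v,u)$. Either $u$ is the inner child of $v$, or the subtree of that child has just been removed. Every orphan is within $9r_i+2r_i$ of $v$, as \textsc{Place} requires. If $v$ is a top, only this top is removed. Suppose that $v$ is inner. If another node of $W$ were inner, its parent would differ from $z$ and lie within $22r_i+9r_i+22r_i<r_{i+1}$ of $z$, contradicting (I1). So all other removed nodes are tops. The parent of $u$ and all level-$i$ nodes within $r_i$ of $u$ belong to $W$. Hence $u$ is an orphan, and placing it does create a node. This node joins the tower of $u$ to the part of $v$'s tower above level $i$. In both cases the tree again consists of towers.

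We check the invariants after such a call, and after the single call to \textsc{Place} in an insertion. The test in \textsc{Place} preserves (I1) and gives (I2) for the placed nodes. A node created by \textsc{Place} is within $d(v,z)+11r_i$ of $z$, has digit $c(v)+1$, and is inner only if $v$ was. So it satisfies (I2). Its digit is at most $2$ because $v$ was safe. If the digit is $2$, then $c(v)=1$, so $z$ is safe.

Every surviving safe node stays safe. Indeed, the digits on its upward path are unchanged before the first orphan on that path, if there is one, and that orphan now has digit $0$. An old node that still has digit $2$ is not an orphan, so it keeps its safe parent. This proves (I3).

In $\textsc{Secure}(v)$, the node carrying the digit $2$ is an orphan and receives digit $0$. Hence $v$ becomes safe. Nodes are created and removed only above the level of $v$, and nodes below that level keep their parents.

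In an insertion, every old node of level $j\le i-1$ is more than $3r_{i-1}-r_j/4>r_j$ from $x$, by \eqref{eq:far} and Lemma~\ref{lem:geom}(a). So the new tower respects (I1). Also $d(x,v)\le6r_i+2r_i$, so \textsc{Place} applies.

In a deletion, the owner of $u_x$ is within $\frac94r_{i-1}$ of every point below $u_x$. By \eqref{eq:far}, this owner is $x$ and no other point lies below $u_x$. So the removed subtree is the part of $x$'s tower up to level $i-1$. If $u_x$ was a top, we are done. Otherwise $v$ belonged to the tower of $x$, and
\[d(u,v)\le d(u,q)+d(q,x)+d(x,v)\le2r_{i-1}+6r_i+r_i/4\le7r_i.\]
Thus \textsc{Replace} applies. It removes $v$ and passes the rest of this tower, if any, to the owner of $u$.
\end{proof}

\begin{lemma}\label{lem:tree}
The tree can be maintained in worst-case time $2^{O(\kappa)}\log n$ per update. The parent, children and neighbors of a node are accessible in $O(1)$ time each. The level-$i$ ancestor of a point, the owner of a node, and the number of nodes on a level can be found in $O(\log n)$ time.
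\end{lemma}
\begin{proof}
We cut each tower into finitely many \emph{runs}. A run is either a single node, stored with its digit and its lists of children and neighbors, or a possibly infinite chain of inner nodes with a common anchor, each having digit $0$, one child and no neighbor. A node is addressed by its run and its level. Before changing the data of a node, we make it a run of its own, which splits one run into at most three. Each point is linked to the lowest and highest runs of its tower.

The runs form a finite tree, which we store using Fact~\ref{fact:trees}. The keys of a run are its highest level and two bits, which indicate whether its digit differs from $1$ and whether it is the highest run of a tower. These keys support the searches for ancestors, for owners, and for the digit needed by \textsc{Secure}. A balanced search tree of the points, ordered by height, gives the size of each level.

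Consider a repair at a node $v$ of level $i$ with parent $z$. The set $W$, the possible parents in \textsc{Place}, and the neighbors of new level-$i$ nodes all lie within $16r_i$ of $v$. By Lemma~\ref{lem:geom}(c), we can list the old nodes in this range beforehand by scanning the children of $z$ and of its neighbors. The neighbors of a new node $u_x$ are found in the same way from its parent. By \eqref{eq:far}, the nodes below $u_x$ have no neighbors, so they form one run.

In a deletion we remove $u_x$ from the lists of its neighbors and detach its subtree with one cut. Again the lower nodes have no neighbors. Altogether a stage creates or modifies $2^{O(\kappa)}$ runs and changes $2^{O(\kappa)}$ towers, and each change costs $2^{O(\kappa)}\log n$ time.

Finally, a stage creates run boundaries on only $O(1)$ levels. Each of the at most $n$ towers therefore has $O(n)$ runs, so a search takes $O(\log n)$ time.
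\end{proof}

\subsection{Nets with finely spaced radii}
Set $\delta=\eps/10$, $t=\lceil\log_\alpha(1/\delta)\rceil\ge1$ and $m=\lceil\log_{1+\delta}\alpha\rceil=O(1/\eps)$. Let $\Gamma=\{\alpha^{p/m}:p\in\mathbb Z\}$. A radius $r\in\Gamma$ \emph{belongs to} level $j$ if $r_{j+t}\le r<r_{j+t+1}$. In that case $r_j\le\delta r$.

A node of level $j$ is \emph{pinned} if its tower has height at least $j+t+2$. By (I1) on level $j+t+2$ and Lemma~\ref{lem:geom}(a), two pinned nodes of level $j$ are more than $r_{j+t+2}/2>r$ apart. For each $r\in\Gamma$, belonging to level $j$, we maintain a set $N_r$ of level-$j$ nodes with the following property.
\begin{enumerate}
\item[(N)] $N_r$ is $r$-separated and contains all pinned nodes of level $j$. Every node of level $j$ has a \emph{leader} in $N_r$ within distance $r$.
\end{enumerate}

\begin{lemma}\label{lem:approx}
Let $|M|>k$ and let $h$ be the $(k+1)$-st largest height. Then $\Gamma\cap[r_{h-2},r_{h+2}]$ contains consecutive radii $r'<r$ with $|N_{r'}|>k\ge|N_r|$. For any such pair, the set $C$ of owners of $N_r$ satisfies $\phi(C)\le(2+\eps)\OPT$.
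\end{lemma}
\begin{proof}
For the radius $r_{h-2}$, each tower of height at least $h$ contributes a pinned node, so the net has more than $k$ members. The radius $r_{h+2}$ belongs to a level at most $h+1$. Level $h+1$ has at most $k$ nodes, and the descendants of each have diameter at most $4r_{h+1}<r_{h+2}$. So this net has at most $k$ members, and the required pair exists.

Assign $x\in M$ to the owner of the leader of its level-$j$ ancestor, where $r$ belongs to level $j$. By Lemma~\ref{lem:geom}(a), this center is within $2r_j+r+r_j/4\le(1+\frac94\delta)r$ of $x$. By the same lemma, the owners of $N_{r'}$ are $(1-\frac\delta2)r'$-separated. Fact~\ref{fact:pack} and $r\le(1+\delta)r'$ now give
\[\frac{\phi(C)}{\OPT}\le\frac{2(1+\frac94\delta)(1+\delta)}{1-\frac\delta2}\le2(1+5\delta)=2+\eps,\]
where the second inequality uses $\delta\le1/10$.
\end{proof}

\begin{lemma}\label{lem:repair}
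After a stage, property (N) can be restored for all radii by inspecting $(2/\eps)^{O(\kappa)}$ nodes on $O(t)$ consecutive levels. These nodes can be listed in time $(2/\eps)^{O(\kappa)}$.
\end{lemma}
\begin{proof}
Suppose that the stage works at a node $v$ of level $i$ with parent $z$. For \textsc{Secure}, this means the node passed to \textsc{Replace}. Call a node \emph{touched} if the stage creates it, removes it, or changes whether it is pinned. A node of level $j$ is pinned exactly when it and its ancestors up to level $j+t+1$ are all inner. Among surviving nodes, only orphans, which have level $i-1$, can switch between inner and top. In particular, nothing above level $i$ is touched.

On a level $j\le i-t-3$, the only node that can be touched is the node of the inserted or deleted point $x$, when it is created or removed. This node is pinned. By \eqref{eq:far}, it is more than $2r_{i-1}$ from all other nodes of its level, while the radii belonging to that level are below $r_{i-2}$. It therefore enters or leaves each net without affecting any other node. We will represent pinned members implicitly, so this requires no work.

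Now let $i-t-2\le j\le i$, and let $r$ belong to level $j$. A touched node is new, is removed, or lies in the tower of an orphan, at or below that orphan. Hence it is within $12r_i$ of $v$. Since $d(v,z)\le r_{i+1}+22r_i$, it is within $\rho:=2r_{i+1}$ of $z$. We repair $N_r$ in two steps.
\begin{enumerate}
\item Keep the old members that are farther than $\rho+r$ from $z$, and add all pinned nodes.
\item Scan the nodes within $\rho+2r$ of $z$. If a node has a current member within distance $r$, make that member its leader. Otherwise add the node, as its own leader.
\end{enumerate}
The set after step~1 is $r$-separated. This is clear for two old members and for two pinned nodes. A pinned node that is not an old member is touched, so it is more than $r$ from every kept member. Step~2 preserves separation. A node that is not scanned is untouched, and its old leader is farther than $\rho+r$ from $z$ and was kept. Thus (N) holds.

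Only nodes within $\rho+3r$ of $z$ take part. Let $\ell=j+t+4\ge i+2$, so that $\rho+3r\le r_\ell$. By Lemma~\ref{lem:geom}(c), these nodes descend from the level-$\ell$ ancestor of $z$ or from one of its neighbors. We walk up to that ancestor and list all such descendants down to level $j$. They lie in a ball of radius $7r_\ell$, so each level has at most $(28\alpha^{t+4})^\kappa=(2/\eps)^{O(\kappa)}$ of them. There are only $(t+3)m$ radii to treat.
\end{proof}

\subsection{Maintaining the clustering}
\paragraph*{Data structure.}
We keep the tree of Lemma~\ref{lem:tree}. An unpinned node is one of the $t+2$ highest nodes of a tower of finite height. Each point therefore stores a table with $(t+2)m$ entries, one for each of its unpinned nodes and each radius $r$ belonging to that node's level. The entry says whether the node is in $N_r$ and gives the anchor of its leader. Starting from any node, $O(t)$ upward steps either show that it is pinned or reach its table.

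For each radius we also count the unpinned members of $N_r$. The counters are grouped into arrays that cover $t$ consecutive levels each. An array is allocated on first use and stored in a balanced search tree. If $r$ belongs to level $j$, then $|N_r|$ is its counter plus the number of nodes on level $j+t+2$.

\paragraph*{Handling point updates and queries.}
After each stage we rewrite the tables of the $2^{O(\kappa)}$ changed towers. The entries of surviving nodes that remain unpinned are carried over, to the new owner if necessary. We then apply Lemma~\ref{lem:repair} and adjust the counters, which involves $O(1)$ arrays. This takes $O(\log n)+(2/\eps)^{O(\kappa)}$ time.

At the end of an update, or when $k$ changes, we find the height $h$ and scan the $4m+1$ radii of Lemma~\ref{lem:approx}. They belong to five consecutive levels, so this takes $O(\log n+1/\eps)$ time. We store the resulting radius $r$ and its level $j$.

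A point is a center if and only if its height is at least $j+t+2$, or its table has an entry for $r$ that indicates membership. This is checked in $O(1)$ time.

To find the center of a point, we compute its level-$j$ ancestor $u$. If $u$ is pinned, it is its own leader. Otherwise we read the anchor $a$ of its leader. By Lemma~\ref{lem:geom}(c), the leader descends from the level-$(j+t+1)$ ancestor of $u$ or from a neighbor of that ancestor. We descend from these nodes, keeping on each level $\ell$ only the $2^{O(\kappa)}$ nodes within $2r_\ell$ of $a$. On level $j$ we find the node with anchor $a$ and return its owner. The time is $O(\log n)+2^{O(\kappa)}t$.

\paragraph*{Rebuilding.}
Global rebuilding~\cite{Ove} lets $n$ denote the current number of points. Divide the updates into phases, where a phase that starts with $n_0$ points lasts $\lfloor n_0/2\rfloor+1$ updates. During a phase we build a fresh copy of the structure. With each update, the copy receives two live points that it does not yet contain, if there are any, as well as the update itself when applicable. At the end of the phase it replaces the old copy. Every copy in use has then processed $O(|M|+1)$ updates, and the worst-case time grows by a constant factor. This completes the proof of Theorem~\ref{thm:fast}.

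\section{A $2$-approximation using nets of all radii}
We now prove Theorem~\ref{thm:two}. Let $d_{\min}$ and $d_{\max}$ be the given bounds on the distances. The \emph{scales} are the $O(\log\Delta)$ powers of two from the largest one below $d_{\min}$ to the smallest one above $d_{\max}$. Each scale $R$ is responsible for all real radii $r\in[R,2R)$.

\subsection{Nets with few breakpoints}
Let $L=\lceil\sqrt{\log_2n}\,\rceil$, $b=2^L$ and $p_j=b^{j-L}$ for $0\le j\le L$. Note that $p_0\le1/n$. On insertion, each point independently draws a \emph{tier} in $\{1,\dots,L\}$, which is at most $j$ with probability $p_j$ for $j\ge1$.

Fix a scale $R$. We partition $M$ into \emph{cells}, each with a fixed anchor. A new point joins a cell whose anchor is within $R/2$. If there is none, it opens a cell and serves as its anchor. A cell is discarded when it becomes empty. Thus cells have diameter at most $R$, and their anchors are $R/2$-separated.

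Two cells are \emph{adjacent} if their anchors are within $3R$; in particular, a cell is adjacent to itself. Points in nonadjacent cells are more than $2R$ apart. By Fact~\ref{fact:pack}, each cell is adjacent to at most $D:=\lfloor24^\kappa\rfloor$ cells. A new cell takes a permanent \emph{color} in $\{1,\dots,D\}$ that no other adjacent cell has. All these choices are made deterministically, without looking at the tiers.

For $r\in[R,2R)$ we select a set $I_r$ in $DL$ steps. Let $\sigma_Q^s(r)$ be the set of points of cell $Q$ selected in the first $s$ steps. Let $Z_Q^s(r)$ be the union of $\sigma_{Q'}^s(r)$ over all cells $Q'$ adjacent to $Q$. For a tier $j$ and a color $c$, step $s=(j-1)D+c$ is as follows.
\begin{quote}
Each cell $Q$ of color $c$ that has points of tier $j$ takes the one farthest from $Z_Q^{s-1}(r)$, and selects it if this distance exceeds $r$.
\end{quote}
Ties go to the oldest point, and the distance to the empty set is $\infty$. Since $r\ge R$, a cell selects at most one point in total.

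\begin{lemma}\label{lem:net}
The set $I_r$ is $r$-separated. Every point of a cell $Q$ with tier at most $j$ is within $r$ of $Z_Q^{jD}(r)$. In particular, $\phi(I_r)\le r$.
\end{lemma}
\begin{proof}
Points selected in nonadjacent cells are more than $2R>r$ apart. Points in adjacent cells are selected in different steps, and the later one was tested against the earlier one. Now consider the step given by the tier of a point $x\in Q$ and the color of $Q$. If $Q$ selects a point in this step, that point is within $R\le r$ of $x$. Otherwise even the farthest candidate was already within $r$ of a selected point in an adjacent cell.
\end{proof}

Put $T=(2D)^{DL}=2^{2^{O(\kappa)}\sqrt{\log n}}$. Each of $D$, $L$, $b$ and $\log_2 n$ is at most $T$.

\begin{lemma}\label{lem:pieces}
The range $[R,2R)$ splits into at most $(2D)^s\le T$ intervals of the form $[a,a')$, called pieces, on each of which $\sigma_Q^s$ is constant.
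\end{lemma}
\begin{proof}
We use induction on $s$; the case $s=0$ is trivial. Overlaying the pieces of the adjacent cells gives at most $D(2D)^{s-1}$ intervals on which $Z_Q^{s-1}$ is constant. On such an interval, the farthest candidate and its distance $g$ do not depend on $r$. The candidate is selected exactly when $r<g$, which splits the interval at most once.
\end{proof}

For $0\le j<L$, define the \emph{residual list}
\[U_Q^j=\{x\in Q:\ d(x,Z_Q^{jD}(r))>r\text{ for some }r\in[R,2R)\}.\]
Selected points accumulate from step to step, so $Q=U_Q^0\supseteq U_Q^1\supseteq\cdots$. The next proof is the usual $\eps$-net argument~\cite{HW}.

\begin{lemma}\label{lem:sparse}
Fix an update sequence, a time, and the tier of one point $y$. Over the tiers of the other points, $\mathbb E[\max_Q|U_Q^j|]\le T^{O(1)}/p_j$.
\end{lemma}
\begin{proof}
For $j=0$ this follows from $n\le1/p_0$, so let $j\ge1$. Let $\mathcal F$ be the family of all sets $\{x\in Q:d(x,Z)>a\}$, where $Q$ is a cell, $Z\subseteq M$ has at most $D$ points, and $a$ is real. This family does not depend on the tiers and has at most $(n+1)^{D+2}$ members.

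Call a member \emph{missed} if it has no point of tier at most $j$. By a union bound, the probability that some missed member has at least $\lambda$ points other than $y$ is at most $(n+1)^{D+2}e^{-p_j\lambda}$. So the largest missed member has expected size $O(D\log n/p_j)$.

The function $Z_Q^{jD}$ is constant on each of at most $DT$ intervals $[a,a')$. On such an interval, the set $\{x\in Q:d(x,Z_Q^{jD}(r))>r\}$ is largest at $r=a$. This set belongs to $\mathcal F$ and is missed by Lemma~\ref{lem:net}. Hence $U_Q^j$ is a union of at most $DT$ missed members.
\end{proof}

\subsection{Maintaining the clustering}
\paragraph*{Data structure.}
For every scale we store the cells, their adjacency lists, and the cell of each point. Each cell stores its functions $\sigma_Q^s$ as sorted arrays of pieces, and its residual lists as search trees.

The anchors are stored using Fact~\ref{fact:ann}. To list those within $3R$ of a new point, we repeatedly query and temporarily delete the answer, until no anchor is left or the answer is farther than $6R$. By Fact~\ref{fact:pack}, this takes $2^{O(\kappa)}\log n$ time.

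Each scale also has a search tree of weighted radii that supports prefix sums. Every piece $[a,a')$ on which some $\sigma_Q^{DL}$ is nonempty contributes $+1$ at $a$ and $-1$ at $a'$. The prefix sum up to and including $r$ is then $|I_r|$.

\paragraph*{Handling point updates.}
Suppose that a point $y$ of tier $j$ is inserted or deleted. We treat each scale separately. If the cell of $y$ is opened or discarded, we regard it as an empty cell before or after the update, respectively.

The first $(j-1)D$ steps do not depend on $y$. So the lists $U_Q^0,\dots,U_Q^{j-1}$ change only by $y$ itself, whose membership is tested in $T^{O(1)}$ time. In every step, the outcome at a cell depends only on its own points and on the previous outcomes at adjacent cells. Therefore functions and lists change only in cells within $DL$ hops of the cell of $y$. There are at most $D^{DL}\le T$ such cells.

For these cells we recompute all later steps in order, as in the proof of Lemma~\ref{lem:pieces}. We then recompute the later residual lists and update the weighted radii. In cell $Q$ it suffices to scan $U_Q^{j-1}$, since any other point is already covered, for every radius, after step $(j-1)D$. The time is therefore $T^{O(1)}(1+\max_Q|U_Q^{j-1}|)$.

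The adversary is oblivious, so $y$ has tier $j$ with probability at most $p_j$, also when it is being deleted. By Lemma~\ref{lem:sparse}, the expected time per scale is at most
\[\sum_{j=1}^L p_j\cdot\frac{T^{O(1)}}{p_{j-1}}=Lb\,T^{O(1)}=T^{O(1)}.\]

\paragraph*{Choosing the radius and answering queries.}
Let $|M|>k$. Over all scales, $r\mapsto|I_r|$ is a right-continuous step function that starts at $|M|$ and ends at $1$. After each update we find the first scale $R$ whose last value is at most $k$. If $|I_R|\le k$, we set $r^*=R$. Otherwise we run a binary search on the breakpoints of this scale, keeping a left end of value above $k$ and a right end of value at most $k$. When the two ends are consecutive, we let $r^*$ be the right one. This search does not need monotonicity.

In both cases $|I_{r^*}|\le k$, and there is an $r'<r^*$ such that $|I_r|>k$ for all $r\in[r',r^*)$. Lemma~\ref{lem:net} and Fact~\ref{fact:pack} give $\OPT\ge r/2$ for all these $r$. Letting $r$ tend to $r^*$, we obtain
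\[\phi(I_{r^*})\le r^*\le2\,\OPT.\]
The solution is $I_{r^*}$, and the total expected update time is $T^{O(1)}\log\Delta$.

For a query on $x$, let $Q$ be its cell at the scale of $r^*$. We compute $Z_Q^{DL}(r^*)$ by at most $D$ binary searches, in time $O(D\log T)=2^{O(\kappa)}\sqrt{\log n}$. The point $x$ is a center if and only if it lies in this set. Its center is the nearest member of the set, which is within $r^*$ by Lemma~\ref{lem:net}. This completes the proof of Theorem~\ref{thm:two}.

\begin{corollary}\label{cor:norms}
For the $\ell_1$ or $\ell_\infty$ norm in fixed dimension, a $2$-approximation can be maintained deterministically with worst-case update time $(\log n)^{O(1)}\log\Delta$ and query time $O(1)$.
\end{corollary}
\begin{proof}
Use a single tier, so that $T=O(1)$. Apart from searches of polylogarithmic cost, an update then needs $O(1)$ computations per scale of the point of a cell farthest from a set $Z$ of at most $D$ points.

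Write the norm as $\max_{f\in F}f$ for a fixed finite set $F$ of linear forms. Store each cell in a dynamic range tree with coordinates $(f-f')(x)$ for $f,f'\in F$. Such a tree supports updates, and finds the oldest maximizer of any $f\in F$ in an axis-parallel box, in polylogarithmic worst-case time~\cite{WL}. The order of the values $f(x)-f(z)$, for $f\in F$ and $z\in Z$, is determined by comparing the coordinates of $x$ with $O(1)$ thresholds. If $Z\ne\emptyset$, we thus obtain $O(1)$ boxes, on each of which $d(x,Z)=f(x)-f(z)$ for a fixed pair $f,z$. One query per box finds the farthest point. If $Z=\emptyset$, we take the oldest point of the cell.
\end{proof}

\section{A lower bound}\label{sec:lower}
Here the algorithm sees only identifiers of points and the distances it evaluates. We use a tree metric, as is common in lower bounds for proximity problems in this model~\cite{KL,HM}.

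\begin{theorem}
Let $\kappa\ge2$ and $h\ge1$ be integers, let $\gamma\ge1$, and put $k=2^{\kappa h}$ and $n=2k$. There is a metric of doubling dimension at most $\kappa$ with the following property. Every deterministic algorithm that assigns each point to one of at most $k$ centers within distance $\gamma\,\OPT$ evaluates $\Omega(2^\kappa\kappa^{-1}n\log n)$ distances on some sequence of $n$ insertions and $n$ queries.
\end{theorem}
\begin{proof}
Let $B=2^\kappa$ and $0<\eta<2^{-h}/\gamma$. The points are pairs $(w,a)$ of a word $w\in\{1,\dots,B\}^h$ and an index $a\in\{0,\dots,k\}$. Points with different words are at distance $2^{-\ell}$, where $\ell$ is the length of their longest common prefix. Distinct points $(w,a)$ and $(w,a')$ are at distance $\eta2^{-\min(a,a')}$. This is an ultrametric. A ball containing several words splits by the next letter into $B$ balls of half the radius. A ball within one word splits into its point of least index and the rest.

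Insert $(w,0)$ for all $k$ words, then insert $(w_a,a)$ for $a=1,\dots,k$ with unknown words $w_a$, and query the center of every point. Since $\OPT\le\eta$, each point is assigned to a center with the same word, so each word has exactly one center. The answers therefore determine all $N=kh$ unknown letters.

Suppose that the algorithm always evaluates at most $E$ distances. Simulate each evaluation by testing letters for equality from left to right until the first mismatch. Skip tests whose positive outcome follows by transitivity from earlier ones. At most $E$ tests are negative. Each positive test merges two classes among the $N$ unknown letters and the $B$ constants. Distinct constants never merge, so at most $N$ tests are positive.

The string of outcomes determines the execution. Hence the $B^N$ inputs give distinct strings, none a prefix of another. Padding each string to exactly $N$ positive and $E$ negative outcomes yields
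\[B^N\le\binom{N+E}{N}\le\bigl(e(1+E/N)\bigr)^N.\]
Thus $E\ge N(B/e-1)=\Omega(NB)$, since $B\ge4$. Finally, $N=k\log_2k/\kappa$.
\end{proof}

\section{Conclusion}
In metrics of bounded doubling dimension, a $(2+\eps)$-approximate $k$-center clustering can be maintained in optimal logarithmic time per operation, whatever the aspect ratio and the number of centers. The ratio $2$ itself can be maintained in expected time $n^{o(1)}\log\Delta$. We do not obtain both guarantees at once: ratio $2$ with polylogarithmic update time remains open in general doubling metrics. We have not optimized the constants or evaluated the algorithms experimentally.

\end{document}
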